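\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathcal M}
\newcommand{\K}{\mathcal K}
\newcommand{\F}{\mathcal F}
\newcommand{\radon}{\mathcal R}
\newcommand{\hilbert}{\mathcal H}
\newcommand{\Om}{\Omega}
\newcommand{\om}{\omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\Sn}{S^{n-1}}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\pv}{p.v.}

\title{A Short Proof of the Universal Inversion Formulas\\ for Spherical Means}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Haltmeier showed that a function supported in a smooth bounded convex domain in $\R^n$ is given by a back-projection of its spherical means centered on the boundary, plus an explicit integral operator that vanishes for ellipsoids. We give a short proof, which is the same in even and odd dimensions and makes no use of the wave equation. The back-projection is the divergence of a vector field. Gauss' theorem turns this field into a weighted integral of the function along rays, and one integration by parts along these rays produces both the function and the error operator. For ellipsoids, a beta integral shows that the error vanishes.
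\end{abstract}

\section{Introduction}

Throughout, $n\ge2$ and $\Om\subset\R^n$ is a bounded convex domain with $C^\infty$ boundary and outer unit normal $\nu_x$. We wish to reconstruct a real function $f\in C_c^\infty(\Om)$ from the spherical means
\[
(\M f)(x,r):=\frac1{|\Sn|}\int_{\Sn}f(x+r\om)\dd\om,\qquad x\in\partial\Om,\ r>0,
\]
where $|\Sn|$ is the area of the unit sphere. This is the basic inverse problem of photoacoustic and thermoacoustic tomography, where $\partial\Om$ carries the detectors; see \cite{KucKun08}. Our subject is the formulas of Haltmeier \cite{Hal14}, which solve it up to an explicit error term. We reprove them in full generality by a direct calculation.

\subsection{Main results}

Let $(\radon\chi_\Om)(\om,s)$ be the $(n-1)$-dimensional volume of the section $\{x\in\Om:\om\cdot x=s\}$, for $\om\in\Sn$ and $s\in\R$. The Hilbert transform $\hilbert$ is convolution with $\pv 1/(\pi s)$. One-dimensional operators always act on the last variable. The hyperplane that bisects the segment between two points $y\ne z$ has the parameters
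\[
\om_\star:=\frac{z-y}{|z-y|},\qquad s_\star:=\frac{|z|^2-|y|^2}{2|z-y|}.
\]
The data enter the formulas through
\[
h:=\mathcal D_r^{\,n-2}\,r^{n-2}\M f,\qquad \mathcal D_r:=(2r)^{-1}\partial_r .
\]

\subsubsection*{Inversion on general domains}

For $y\in\Om$ put $(\K_\Om f)(y):=\int_\Om k_\Om(y,z)f(z)\dd z$, where
\begin{equation}\label{eq:kern}
k_\Om(y,z):=\frac{1}{2^{n+1}\pi^{n-1}|z-y|^{n-1}}
\begin{cases}
(-1)^{(n-2)/2}\,(\partial_s^n\hilbert\radon\chi_\Om)(\om_\star,s_\star),&n\text{ even},\\[2pt]
(-1)^{(n-1)/2}\,(\partial_s^n\radon\chi_\Om)(\om_\star,s_\star),&n\text{ odd}.
\end{cases}
\end{equation}
The following three statements are the main theorems of \cite{Hal14}.

\begin{theorem}[Even dimension]\label{thm:even}
Suppose that $n$ is even and set $c_n:=(-1)^{(n-2)/2}|\Sn|/(2\pi^n)$. For all $f\in C_c^\infty(\Om)$ and $y\in\Om$,
\begin{align}
f(y)&=(\K_\Om f)(y)+c_n\,\nabla_y\cdot\int_{\partial\Om}\nu_x\,\pv\!\int_0^\infty\frac{r\,h(x,r)}{r^2-|y-x|^2}\dd r\dd S(x)\label{eq:even-a}\\
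&=(\K_\Om f)(y)+c_n\int_{\partial\Om}\nu_x\cdot(y-x)\,\pv\!\int_0^\infty\frac{\partial_rh(x,r)}{r^2-|y-x|^2}\dd r\dd S(x).\label{eq:even-b}
\end{align}
\end{theorem}

\begin{theorem}[Odd dimension]\label{thm:odd}
Suppose that $n$ is odd and set $c_n:=(-1)^{(n-3)/2}|\Sn|/(4\pi^{n-1})$. For all $f\in C_c^\infty(\Om)$ and $y\in\Om$,
\begin{align}
f(y)&=(\K_\Om f)(y)+c_n\,\nabla_y\cdot\int_{\partial\Om}\nu_x\,h(x,|y-x|)\dd S(x)\label{eq:odd-a}\\
&=(\K_\Om f)(y)+c_n\int_{\partial\Om}\nu_x\cdot\frac{y-x}{|y-x|}\,(\partial_rh)(x,|y-x|)\dd S(x).\label{eq:odd-b}
\end{align}
\end{theorem}

Both theorems are proved in Section~\ref{sec:general}.

\subsubsection*{Exact reconstruction for elliptical domains}

\begin{theorem}[Ellipsoids]\label{thm:ell}
If $\Om$ is an ellipsoid, then $k_\Om(y,z)=0$ for all distinct $y,z\in\Om$. Hence \eqref{eq:even-a}--\eqref{eq:odd-b} hold without the term $\K_\Om f$.
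\end{theorem}

The proof is given in Section~\ref{sec:ell}.

\subsection{Relations to previous work}

For balls, the formulas go back to Xu and Wang \cite{XuWan05} when $n=3$ and to Kunyansky \cite{Kun07} for general $n$. Other formulas for balls are in \cite{FinPatRak04,FinHalRak07}. The error operator for convex domains was found by Natterer \cite{Nat12} for $n=3$, and by Haltmeier for $n=2$ \cite{Hal13} and then for all $n$ \cite{Hal14}. Certain unbounded quadrics are treated in \cite{HalPer15}. Agranovsky and Kunyansky \cite{AgrKun23}, taking Theorems~\ref{thm:even} and~\ref{thm:odd} as their starting point, proved that ellipsoids are the only domains in our class with $\K_\Om=0$.

The proof in \cite{Hal14} begins with a Kirchhoff representation for the wave equation. It then evaluates time integrals of products of fundamental solutions, separately for each parity of $n$, and converts the resulting wave formulas into formulas for spherical means. Nguyen \cite{Ngu13} wrote the back-projection as a single oscillatory integral and analyzed it as a pseudodifferential operator. This gives its full symbol, but exactness for ellipsoids only up to a smoothing operator. Palamodov \cite{Pal12} obtained different exact formulas without the wave equation, by showing that a singular kernel vanishes off the diagonal and computing the contribution of the diagonal separately.

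We borrow one idea from each of these three papers. From \cite{Hal14} comes the observation that $|y-x|^2-|z-x|^2$ is affine in $x$, so that integration over $\Om$ produces $\radon\chi_\Om$. The description of the filter as one Fourier multiplier in $r^2$ is in \cite{Ngu13}. Real and imaginary parts of complex powers are used in \cite{Pal12} to handle the two parities, and Section~\ref{sec:ell} is close in spirit to the vanishing integrals there. What appears to be new is the ray representation in Lemma~\ref{lem:ray} and the derivation of the theorems from it.

\subsection{Outline}

Section~\ref{sec:aux} introduces the filter and applies it to $\radon\chi_\Om$. Section~\ref{sec:general} treats general domains and Section~\ref{sec:ell} treats ellipsoids. Section~\ref{sec:discussion} contains some closing comments.

\section{Auxiliary results for the filter}\label{sec:aux}

\subsection{The filter and its regularization}

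Define
\begin{equation}\label{eq:F}
\F:=\frac1{2^n\pi^{n-1}}
\begin{cases}
(-1)^{(n-2)/2}\,\partial^{n-2}\hilbert,&n\text{ even},\\
(-1)^{(n-1)/2}\,\partial^{n-2},&n\text{ odd}.
\end{cases}
\end{equation}
With $\hat g(\lambda)=\int e^{-i\lambda t}g(t)\dd t$, the Hilbert transform has the multiplier $-i\sgn\lambda$. For both parities, $\F$ therefore has the multiplier $m(\lambda)=-i\pi(2\pi)^{-n}\sgn(\lambda)|\lambda|^{n-2}$. For $\eps>0$, the damped multiplier $m(\lambda)e^{-\eps|\lambda|}$ is the Fourier transform of the smooth function
\begin{equation}\label{eq:phi}
\phi_\eps(t):=\frac1{(2\pi)^n}\int_0^\infty\lambda^{n-2}e^{-\eps\lambda}\sin(\lambda t)\dd\lambda
=\frac{(n-2)!}{(2\pi)^n}\im\,(\eps-it)^{1-n}.
\end{equation}
Its derivative is even and satisfies
\begin{equation}\label{eq:scale}
\phi_\eps'(at)=a^{-n}\phi_{\eps/a}'(t)\qquad\text{for }a>0.
\end{equation}

All limits $\eps\to0$ below are justified by the following standard fact.

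\begin{lemma}\label{lem:limit}
Let $\Sigma$ be $\Sn$ or $\partial\Om$, and let $g\colon\Sigma\times\R\to\R$ be a bounded Borel function with compact support that is smooth on an open set $V$. For each $k\ge0$ and on each compact subset of $V$, the functions $\partial^k(\phi_\eps*g)$ are bounded uniformly in $\eps\in(0,\infty)$ and converge uniformly to $\partial^k\F g$ as $\eps\to0$.
\end{lemma}

\begin{proof}
For each $p\in\Sigma$ we have $\phi_\eps*g(p,\cdot)\to\F g(p,\cdot)$ as distributions, because $e^{-\eps|\lambda|}\to1$ boundedly. So it suffices to prove uniform boundedness and convergence near a given point of $V$. Split $g=g_1+g_2$, where $g_1\in C_c^\infty(V)$ and $g_2$ vanishes near that point. For $g_1$ the claim follows from the Fourier inversion integral, since $\hat g_1(p,\lambda)$ decays rapidly in $\lambda$, uniformly in $p$. For $g_2$ the convolution only involves $\phi_\eps^{(k)}(t)$ with $|t|$ bounded away from zero. There $\phi_\eps^{(k)}$ is uniformly bounded and uniformly convergent, by \eqref{eq:phi}.
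\end{proof}

\subsection{The filtered Radon transform of the domain}

The hyperplanes that meet $\Om$ form the open set $U:=\{(\om,\om\cdot x):\om\in\Sn,\ x\in\Om\}$, and $\radon\chi_\Om$ is smooth on $U$. To see this, choose a point $c\in\Om$ with $\om\cdot c=s$ and a linear isometry $O\colon\R^{n-1}\to\om^\perp$, both depending smoothly on $(\om,s)$ locally. By convexity, each ray from $c$ crosses $\partial\Om$ once and transversally. The distance $d(\om,s,\theta)$ from $c$ to $\partial\Om$ in the direction $O\theta$ is then smooth by the implicit function theorem, and so is $\radon\chi_\Om=\frac1{n-1}\int_{S^{n-2}}d^{\,n-1}\dd\theta$.

We can thus apply Lemma~\ref{lem:limit} to
\begin{equation}\label{eq:q}
q:=\partial_s\F\radon\chi_\Om,\qquad
q_\eps(\om,s):=(\phi_\eps'*\radon\chi_\Om)(\om,s)=\int_\Om\phi_\eps'(s-\om\cdot x)\dd x .
\end{equation}
On compact subsets of $U$, the $q_\eps$ are uniformly bounded, and $q_\eps\to q$ and $\partial_sq_\eps\to\partial_sq$ uniformly. In particular $q$ and $\partial_sq$ are continuous on $U$. Comparing \eqref{eq:kern} with \eqref{eq:F} gives
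\begin{equation}\label{eq:kq}
k_\Om(y,z)=\frac{\partial_sq(\om_\star,s_\star)}{2|z-y|^{n-1}} .
\end{equation}

The next lemma is Radon's inversion formula for $\chi_\Om$ at an interior point.

\begin{lemma}\label{lem:one}
For every $y\in\Om$ we have $\int_{\Sn}q(\om,\om\cdot y)\dd\om=1$.
\end{lemma}

\begin{proof}
By \eqref{eq:phi} and polar coordinates,
\[
\int_{\Sn}\phi_\eps'(\om\cdot v)\dd\om=\frac1{(2\pi)^n}\int_{\R^n}e^{-\eps|\xi|}\cos(\xi\cdot v)\dd\xi=:P_\eps(v).
\]
This is the Poisson kernel: $P_\eps(v)=\eps^{-n}P_1(v/\eps)$, with $P_1>0$ and $\int P_1=1$ \cite[Chapter~I]{SteWei71}. Hence $\int_{\Sn}q_\eps(\om,\om\cdot y)\dd\om=\int_\Om P_\eps(y-x)\dd x\to1$ as $\eps\to0$.
\end{proof}

\section{Inversion on general domains}\label{sec:general}

\subsection{The back-projection as a divergence}

We first rewrite the four formulas in the variable $\tau=r^2$. Put $u(x,\tau):=\frac12|\Sn|\,\tau^{(n-2)/2}(\M f)(x,\sqrt\tau)$ for $\tau>0$, and $u(x,\tau):=0$ otherwise. As $\supp f$ has positive distance from $\partial\Om$, we have $u\in C_c^\infty(\partial\Om\times\R)$, so $\F u$ is smooth. Polar coordinates around $x$ give
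\begin{equation}\label{eq:u}
\int_\R u(x,\tau)\psi(\tau)\dd\tau=\int_\Om f(z)\psi(|z-x|^2)\dd z\qquad\text{for continuous }\psi .
\end{equation}
Define the vector field
\[
W(y):=2^{n-1}\int_{\partial\Om}\nu_x\,(\F u)(x,|y-x|^2)\dd S(x),\qquad y\in\Om .
\]
Since $(\partial_\tau^{n-2}u)(x,r^2)=\frac12|\Sn|\,h(x,r)$, definition \eqref{eq:F} yields, for $R>0$,
\[
-2^{n-1}(\F u)(x,R^2)=
\begin{cases}
\displaystyle c_n\,\pv\!\int_0^\infty\frac{r\,h(x,r)}{r^2-R^2}\dd r,&n\text{ even},\\[8pt]
c_n\,h(x,R),&n\text{ odd}.
\end{cases}
\]
The last terms of \eqref{eq:even-a} and \eqref{eq:odd-a} thus equal $-\nabla\cdot W(y)$. Taking the divergence under the integral replaces $\nu_x$ by $\nu_x\cdot(y-x)$ and $u$ by $2\partial_\tau u$, that is, $h$ by $r^{-1}\partial_rh$. This gives the last terms of \eqref{eq:even-b} and \eqref{eq:odd-b}. All four formulas therefore say that
\begin{equation}\label{eq:goal}
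f=\K_\Om f-\nabla\cdot W\qquad\text{in }\Om .
\end{equation}

\subsection{Representation by ray integrals}

\begin{lemma}\label{lem:ray}
For every $y\in\Om$,
\begin{equation}\label{eq:ray}
W(y)=\int_{\Sn}\om\int_0^\infty f(y+\rho\om)\,q\bigl(\om,\om\cdot y+\tfrac\rho2\bigr)\dd\rho\dd\om ,
\end{equation}
where the integrand is read as zero if $y+\rho\om\notin\Om$.
\end{lemma}

\begin{proof}
Let $W_\eps$ be defined like $W$, with $\phi_\eps*u$ in place of $\F u$. Then $W_\eps(y)\to W(y)$ by Lemma~\ref{lem:limit}. By \eqref{eq:u} and Fubini's theorem,
\[
W_\eps(y)=2^{n-1}\int_\Om f(z)\int_{\partial\Om}\nu_x\,\phi_\eps\bigl(|y-x|^2-|z-x|^2\bigr)\dd S(x)\dd z .
\]
Write $z=y+\rho\om$ with $\rho>0$. Then $\om_\star=\om$, $s_\star=\om\cdot y+\rho/2$, and $|y-x|^2-|z-x|^2=2\rho(\om\cdot x-s_\star)$. By Gauss' theorem, \eqref{eq:scale} and the evenness of $\phi_\eps'$, the inner integral equals
\[
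2\rho\,\om\int_\Om\phi_\eps'\bigl(2\rho(\om\cdot x-s_\star)\bigr)\dd x=(2\rho)^{1-n}\,\om\;q_{\eps/(2\rho)}(\om,s_\star).
\]
The factor $(2\rho)^{1-n}$ cancels against $2^{n-1}\dd z=(2\rho)^{n-1}\dd\rho\dd\om$. So $W_\eps(y)$ is the right side of \eqref{eq:ray} with $q_{\eps/(2\rho)}$ in place of $q$.

For $z\in\supp f$, the midpoint of $y$ and $z$ stays in a compact subset of $\Om$, by convexity. Hence $(\om,s_\star)$ stays in a compact subset of $U$. There $q_\delta$ is bounded uniformly in all $\delta>0$ and tends to $q$ as $\delta\to0$. Dominated convergence gives \eqref{eq:ray}.
\end{proof}

\subsection{Proof of Theorems \ref{thm:even} and \ref{thm:odd}}

Let $G(y,\rho,\om):=f(y+\rho\om)\,q(\om,\om\cdot y+\rho/2)$. This function and its first derivatives in $y$ and $\rho$ are continuous on $\Om\times[0,\infty)\times\Sn$, and they vanish for $\rho\ge\operatorname{diam}\Om$. The operators $\om\cdot\nabla_y$ and $\partial_\rho$ act in the same way on the first factor of $G$. On the second factor they act as $\partial_s$ and $\frac12\partial_s$, respectively. Hence
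\[
\om\cdot\nabla_yG=\partial_\rho G+\tfrac12f(y+\rho\om)\,\partial_sq\bigl(\om,\om\cdot y+\tfrac\rho2\bigr).
\]
We integrate this over $\rho$ and $\om$. By \eqref{eq:ray}, the left side gives $\nabla\cdot W(y)$, and so
\[
\nabla\cdot W(y)=-f(y)\int_{\Sn}q(\om,\om\cdot y)\dd\om+\int_\Om f(z)\,\frac{\partial_sq(\om_\star,s_\star)}{2|z-y|^{n-1}}\dd z .
\]
By Lemma~\ref{lem:one} and \eqref{eq:kq}, the right side is $-f(y)+(\K_\Om f)(y)$. This is \eqref{eq:goal}. \qed

\section{Exact inversion for elliptical domains}\label{sec:ell}

We now prove Theorem~\ref{thm:ell}. By \eqref{eq:kq} it suffices to show that $\partial_sq=0$ on $U$. Fix $\om$, let $(a,b)$ be the range of $\om\cdot x$ over $\Om$, and let $a<s<b$. An affine map takes $\Om$ to a ball and multiplies the volumes of parallel sections by a common factor. Therefore $(\radon\chi_\Om)(\om,t)$ is a constant multiple of $((t-a)(b-t))^{(n-1)/2}$ on $(a,b)$. By \eqref{eq:phi} and \eqref{eq:q}, $\partial_sq_\eps(\om,s)=C\im I_\eps$, where $C$ is real and independent of $\eps$, and
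\[
I_\eps:=\int_a^b\frac{((t-a)(b-t))^{(n-1)/2}}{(\eps-i(s-t))^{n+1}}\dd t .
\]
Put $\alpha:=\eps-i(s-a)$ and $\beta:=\eps+i(b-s)$, and substitute $t=(a+bv)/(1+v)$. The powers of $1+v$ cancel, leaving
\[
\frac{I_\eps}{(b-a)^n}=\int_0^\infty\frac{v^{(n-1)/2}\dd v}{(\alpha+\beta v)^{n+1}}
=\alpha^{-(n+1)/2}\beta^{-(n+1)/2}\int_0^\infty\frac{v^{(n-1)/2}\dd v}{(1+v)^{n+1}} .
\]
The second equality holds for positive $\alpha,\beta$ by rescaling $v$. It extends by analyticity to $\alpha,\beta$ with positive real parts, with principal powers. As $\eps\to0$ we have $\arg\alpha\to-\pi/2$ and $\arg\beta\to\pi/2$, so
\[
\alpha^{-(n+1)/2}\beta^{-(n+1)/2}\to((s-a)(b-s))^{-(n+1)/2}.
\]
This limit is real, and hence $\partial_sq(\om,s)=C\lim_{\eps\to0}\im I_\eps=0$. \qed

\section{Discussion}\label{sec:discussion}

The argument is short because the divergence in $y$ is taken last. The field $W$ has a locally integrable kernel, which polar coordinates around $y$ make bounded. No products of distributions occur, and the value $f(y)$ appears as an ordinary boundary term at $\rho=0$. The parity of $n$ matters only when $\F$ is written out as in \eqref{eq:F}. Since the wave equation is bypassed, we have not rederived the formulas for wave data that are also given in \cite{Hal14}.

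Identity \eqref{eq:ray} also explains the exact formula for a ball. In that case $q$ is independent of $s$ by Section~\ref{sec:ell} and of $\om$ by symmetry, so $q=1/|\Sn|$ by Lemma~\ref{lem:one}. Then
\[
-W(y)=\frac1{|\Sn|}\int_\Om\frac{y-z}{|y-z|^n}\,f(z)\dd z
\]
is the gradient of the Newtonian potential of $f$, and the inversion formula $f=-\nabla\cdot W$ is Poisson's equation.

\begin{thebibliography}{99}

\bibitem{AgrKun23}
M.~Agranovsky and L.~Kunyansky, \emph{On the exactness of the universal backprojection formula for the spherical means Radon transform}, Inverse Problems, 39 (2023); arXiv:2207.08262.

\bibitem{FinHalRak07}
D.~Finch, M.~Haltmeier, and Rakesh, \emph{Inversion of spherical means and the wave equation in even dimensions}, SIAM J. Appl. Math., 68 (2007), pp.~392--412.

\bibitem{FinPatRak04}
D.~Finch, S.~K. Patch, and Rakesh, \emph{Determining a function from its mean values over a family of spheres}, SIAM J. Math. Anal., 35 (2004), pp.~1213--1240.

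\bibitem{Hal13}
M.~Haltmeier, \emph{Inversion of circular means and the wave equation on convex planar domains}, Comput. Math. Appl., 65 (2013); arXiv:1206.1246.

\bibitem{Hal14}
M.~Haltmeier, \emph{Universal inversion formulas for recovering a function from spherical means}, SIAM J. Math. Anal., 46 (2014), pp.~214--232; arXiv:1206.3424.

\bibitem{HalPer15}
M.~Haltmeier and S.~Pereverzyev Jr., \emph{The universal back-projection formula for spherical means and the wave equation on certain quadric hypersurfaces}, J. Math. Anal. Appl., 429 (2015), pp.~366--382.

\bibitem{KucKun08}
P.~Kuchment and L.~Kunyansky, \emph{Mathematics of thermoacoustic tomography}, European J. Appl. Math., 19 (2008), pp.~191--224.

\bibitem{Kun07}
L.~Kunyansky, \emph{Explicit inversion formulae for the spherical mean Radon transform}, Inverse Problems, 23 (2007), pp.~373--383.

\bibitem{Nat12}
F.~Natterer, \emph{Photo-acoustic inversion in convex domains}, Inverse Probl. Imaging, 6 (2012), pp.~315--320.

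\bibitem{Ngu13}
L.~V. Nguyen, \emph{Inverting spherical Radon transform by a closed-form formula: a microlocal analytic point of view}, arXiv:1307.2634 (2013).

\bibitem{Pal12}
V.~P. Palamodov, \emph{A uniform reconstruction formula in integral geometry}, Inverse Problems, 28 (2012), 065014; arXiv:1111.6514.

\bibitem{SteWei71}
E.~M. Stein and G.~Weiss, \emph{Introduction to Fourier Analysis on Euclidean Spaces}, Princeton University Press, 1971.

\bibitem{XuWan05}
M.~Xu and L.~V. Wang, \emph{Universal back-projection algorithm for photoacoustic computed tomography}, Phys. Rev. E, 71 (2005), 016706.

\end{thebibliography}

\end{document}
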